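\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cox}{\mathrm{Cox}}

\title{A gluing proof that the Davis--Moussong complex of a Dyer group is CAT(0)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Soergel associated to every Dyer group a piecewise Euclidean cell complex $\Sigma$ and proved that it is CAT(0). We give a short proof of this theorem by changing the orders of the generators one at a time. When a generator has order two, it acts as a reflection, and this forces a certain subcomplex to be convex. Gluing along that subcomplex then handles every other order. The induction starts from Moussong's theorem for Coxeter groups. It uses neither complexes of groups nor the link condition, and it also shows that the standard subcomplexes of $\Sigma$ are convex.
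\end{abstract}

\section{Introduction}

Dyer groups interpolate between Coxeter groups and graph products of cyclic groups, right-angled Artin groups among them. They originate in Dyer's work on reflection subgroups \cite{Dyer}, and they are the periagroups of \cite{Genevois} with cyclic vertex groups.

A Dyer group $D$ is described by a finite labeled graph $\Gamma$ with vertex set $V$. Each vertex $v$ gives a generator $x_v$ of order $f(v)\in\{2,3,\dots,\infty\}$. Each edge gives a braid relation, which must be a commutation unless both generators are involutions. Soergel \cite{Soergel} proved two theorems about these groups. The first compares $D$ with the Coxeter group of an explicit graph $\Lambda$ containing $\Gamma$.

\begin{Theorem}[Theorem \ref{thm:index}]
If $k$ is the number of vertices with $f(v)\neq 2$, then $W(\Lambda)\cong D\rtimes(\Z/2\Z)^k$.
\end{Theorem}

It follows that $D$ acts geometrically on some CAT(0) space. The main result of \cite{Soergel} concerns a space adapted to $D$ itself. This is a piecewise Euclidean complex $\Sigma$ which specializes to the Davis--Moussong complex for Coxeter groups, and to the universal cover of the Salvetti complex for right-angled Artin groups.

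\begin{Theorem}[Theorem \ref{thm:cat}]
For every Dyer graph, the complex $\Sigma$ is CAT(0).
\end{Theorem}

Soergel's proof goes from local to global. She obtains simple connectivity by showing that a subdivision of $\Sigma$ is the development of a complex of groups with fundamental group $D$. She then determines the vertex links, shows that they are metric flag complexes, and applies Moussong's Lemma and the link criterion.

The proof below needs none of these steps. Let $f(v)\geq 3$, let $A=V\setminus\{v\}$, and let $L$ be the set of neighbors of $v$. The complex $\Sigma$ is a tree of copies of $\Sigma_A$ and of $\Sigma_L\times(\text{a tree})$, glued along copies of $\Sigma_L$. By Reshetnyak's gluing theorem, the only issue is whether $\Sigma_L$ is convex in $\Sigma_A$. \emph{This question does not involve $f(v)$.} We may therefore answer it with $f(v)=2$. In that case the complex is CAT(0) by induction, and $\Sigma_L$ runs parallel to the wall of the reflection $x_v$. The base of the induction is Moussong's theorem for Coxeter groups, which we quote. It is a consequence of Moussong's Lemma, which is quoted in \cite{Soergel}.

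The tools are classical. Splitting over the neighbors of a vertex goes back to Green \cite{Green} for graph products, and is used for Dyer groups in \cite{ParVar}. Lemma \ref{lem:glue} is a version of the equivariant gluing of \cite[II.11.18]{BH}, and Lemma \ref{lem:reflect} adapts the usual argument that walls in a Davis--Moussong complex are convex. Davis also passed from Moussong's theorem to thicker complexes when he proved that buildings are CAT(0) \cite{DavisBuildings}, using apartments and retractions; see also \cite{DavisCovering}. What we add is the comparison with $f(v)=2$, which supplies the convexity needed for gluing.

Section \ref{sec:dyer} treats Dyer groups and the first theorem. Section \ref{sec:prelim} states the results that we quote. Section \ref{sec:construction} constructs $\Sigma$ and identifies it with Soergel's complex, and Section \ref{sec:proof} proves that it is CAT(0).

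\section{Dyer groups}\label{sec:dyer}

\begin{Definition}
A \emph{Dyer graph} is a finite simplicial graph $\Gamma$ with vertex labels $f(v)\in\{2,3,\dots,\infty\}$ and edge labels $m(u,v)\in\{2,3,\dots\}$, such that $m(u,v)=2$ unless $f(u)=f(v)=2$. Its \emph{Dyer group} $D$ has a generator $x_v$ for each vertex $v\in V$. The relations are $x_v^{f(v)}=1$ when $f(v)$ is finite, and
\[
\underbrace{x_ux_vx_u\cdots}_{m(u,v)}=\underbrace{x_vx_ux_v\cdots}_{m(u,v)}
\qquad\text{for each edge }\{u,v\}.
\]
\end{Definition}

For $U\subset V$, we write $\Gamma_U$ for the full labeled subgraph on $U$ and $D_U$ for its Dyer group. We write $U_2$ and $U_\infty$ for the sets of vertices of $U$ labeled $2$ and $\infty$. When $V=V_2$, the group $D$ is a Coxeter group.

\paragraph{Comparison with a Coxeter group}
Form a graph $\Lambda$ by adding to $\Gamma$ a vertex $v'$ for each $v\notin V_2$. Join $v'$ to every vertex of $\Lambda$ other than $v$ and $v'$ by an edge labeled $2$. If $f(v)$ is finite, also join $v'$ to $v$ by an edge labeled $f(v)$. Let $W(\Lambda)$ be the resulting Coxeter group, with generators $y_v$ and $y_{v'}$. The substitution in the next proof is Soergel's, who follows Davis and Januszkiewicz \cite{DavJan}. We only read it as a change of generators.

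\begin{Theorem}\label{thm:index}
We have $W(\Lambda)\cong D\rtimes(\Z/2\Z)^{V\setminus V_2}$, where the generator $\xi_v$ of the $v$-th factor inverts $x_v$ and fixes the other generators of $D$.
\end{Theorem}

\begin{proof}
Pass to the generators $x_v=y_v$ for $v\in V_2$, and $\xi_v=y_{v'}$, $x_v=y_{v'}y_v$ for $v\notin V_2$. The relations among the $y_{v'}$ say that the $\xi_v$ are commuting involutions. Given this, the commutation of $y_{u'}$ with $y_v$ for $u\ne v$ says that $\xi_u$ commutes with $x_v$. For $v\notin V_2$, the relations $y_v^2=1$ and $(y_{v'}y_v)^{f(v)}=1$ become $\xi_vx_v\xi_v=x_v^{-1}$ and $x_v^{f(v)}=1$. Given all these, $y_u$ commutes with $y_v$ if and only if $x_u$ commutes with $x_v$. The relations involving only $V_2$ are unchanged. We have reached the standard presentation of the semidirect product.
\end{proof}

The following consequence is originally due to Dyer \cite{Dyer}. It lets us view each $D_U$ as a subgroup of $D$.

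\begin{Corollary}\label{cor:inject}
For every $U\subset V$, the natural map $D_U\to D$ is injective.
\end{Corollary}

\begin{proof}
The graph $\Lambda_U$ built from $\Gamma_U$ is a full subgraph of $\Lambda$. Hence $W(\Lambda_U)\to W(\Lambda)$ is injective \cite[Theorem 4.1.6]{Davis}, and $D_U\to D$ is a restriction of this map.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{CAT(0) complexes and gluing}

A path in a piecewise Euclidean complex is \emph{piecewise linear} if it consists of finitely many segments, each lying in a cell. A connected complex is metrized by the infimum of the lengths of such paths. If the cells have finitely many isometry types, as they always will here, then the metric is complete and the infimum is attained \cite[I.7.19, I.7.29, I.7.50]{BH}. All our paths are piecewise linear, so their lengths do not depend on the subcomplex in which they are measured. Products carry the $\ell^2$ metric.

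\begin{Fact}[{\cite[II.1.4, II.1.15, II.2.2]{BH}}]\label{fact:basic}
Trees are CAT(0), and so are convex subsets and finite products of CAT(0) spaces. In a CAT(0) space geodesics are unique, so an isometry fixing two points fixes the geodesic between them pointwise. Moreover, if $\gamma,\gamma'$ are geodesics with constant speed on $[0,1]$, then $t\mapsto d(\gamma(t),\gamma'(t))$ is convex.
\end{Fact}

\begin{Fact}[Reshetnyak, {\cite[I.5.24, II.11.1]{BH}}]\label{fact:glue}
Glue two CAT(0) spaces by an isometry between complete convex subspaces. The result is CAT(0), and both spaces embed in it isometrically.
\end{Fact}

\begin{Fact}[{\cite[I.4.1, Theorem 7]{Serre}}]\label{fact:tree}
Let $G=G_1*_HG_2$ be an amalgamated product. The graph with vertex set $G/G_1\sqcup G/G_2$ and edge set $G/H$, in which $gH$ joins $gG_1$ to $gG_2$, is a tree.
\end{Fact}

\subsection{The Davis--Moussong complex}

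Let $(W_Y,Y)$ be a finite Coxeter system, acting as a reflection group on $\R^Y$. Let $o$ be the point of the fundamental chamber at distance $1$ from each of its walls. The \emph{Coxeter polytope} $\Cox(Y)$ is the convex hull of $W_Y\cdot o$. For $X\subset Y$, the convex hull of $W_X\cdot o$ is a face, which we identify with $\Cox(X)$ by the $W_X$-equivariant isometry preserving base points. The map $wW_X\mapsto w\Cox(X)$ is an isomorphism from the poset of cosets of the subgroups $W_X$ to the poset of nonempty faces \cite[Lemma 7.3.3]{Davis}.

The \emph{Davis--Moussong complex} of an arbitrary Coxeter system has one cell $\Cox(Y)$ for each coset of a finite standard subgroup $W_Y$. The cells are glued according to inclusion of cosets.

\begin{Fact}[Moussong \cite{Moussong}, {\cite[Theorem 12.3.3]{Davis}}]\label{fact:moussong}
The Davis--Moussong complex of a Coxeter system of finite rank is CAT(0).
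\end{Fact}

\section{The cell complex $\Sigma$}

\subsection{Construction}\label{sec:construction}

If $H\leq G$ acts on a space $E$, we write $G\times_HE$ for the quotient of $G\times E$ by $(gh,p)\sim(g,hp)$. It is a disjoint union of copies $gE$ of $E$, indexed by $G/H$.

\paragraph{Building blocks}
Each $\langle x_v\rangle$ acts on a tree $T_v$ with a base point $o_v$. If $f(v)=\infty$, then $T_v=\R$ with vertices at the integers, $o_v=0$, and $x_v$ translates by $1$. Otherwise $T_v$ is a star with $f(v)$ branches of length $1$, the point $o_v$ is a tip, and $x_v$ permutes the branches cyclically. For $f(v)=2$ we regard this star as the single edge $[-1,1]=\Cox(\{v\})$, with $o_v=1$.

A subset $Y\subset V$ is \emph{spherical} if $\Gamma_Y$ is complete and $D_{Y_2}$ is finite. In that case $D_Y=D_{Y_2}\times\prod_{v\in Y\setminus Y_2}\langle x_v\rangle$ acts factor by factor on
\[
E_Y=\Cox(Y_2)\times\prod_{v\in Y\setminus Y_2}T_v .
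\]
For $X\subset Y$, the base points give a $D_X$-equivariant inclusion $E_X\subset E_Y$.

Take a point of $E_Y$. Its first coordinate is interior to a unique face $w\Cox(X)$. Define the \emph{type} of the point to be the union of $X$ with the set of those $v\in Y\setminus Y_2$ whose coordinate lies outside the orbit of $o_v$. Types are constant on open cells, and are preserved by $D_Y$ and by the inclusions above. Looking at each factor, we see that for $X\subset Y$,
\begin{equation}\label{eq:type}
\{\text{points of }E_Y\text{ with type contained in }X\}=D_Y\times_{D_X}E_X .
\end{equation}
Indeed, the faces $w\Cox(X_2)$ of distinct cosets share no vertex and so are disjoint, and $\langle x_v\rangle$ acts freely on the orbit of $o_v$.

\begin{Definition}
For $Y$ spherical, put $P_Y=D\times_{D_Y}E_Y$. The complex $\Sigma=\Sigma(\Gamma)$ is obtained by gluing the $P_Y$ along the natural maps $P_X\to P_Y$, for $X\subset Y$. For $U\subset V$ we write $\Sigma_U=\Sigma(\Gamma_U)$.
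\end{Definition}

By \eqref{eq:type}, $P_X\to P_Y$ is a bijection onto the set of points with type contained in $X$. Thus a point of $\Sigma$ of type $X$ has exactly one representative in each $P_Y$ with $Y\supset X$, and none in the others. In particular each $P_Y$ embeds, and $\Sigma$ is a piecewise Euclidean complex on which $D$ acts with finitely many orbits of cells. It is connected, because every $gE_Y$ contains the vertex $gE_\emptyset$, and $gE_{\{v\}}$ joins $gE_\emptyset$ to $gx_vE_\emptyset$. If $V=V_2$, it is the Davis--Moussong complex.

\begin{Lemma}\label{lem:standard}
Let $U\subset V$. The points of $\Sigma$ with type contained in $U$ form a subcomplex, which is a disjoint union of copies $g\Sigma_U$ of $\Sigma_U$, indexed by $D/D_U$.
\end{Lemma}

\begin{proof}
These points form the complex glued from the $P_Y$ with $Y\subset U$. By Corollary \ref{cor:inject}, such a $P_Y$ equals $D\times_{D_U}(D_U\times_{D_Y}E_Y)$. So this complex is $D\times_{D_U}\Sigma_U$.
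\end{proof}

\begin{Remark}[$\Sigma$ is Soergel's complex]
Let $C_Y\subset E_Y$ be obtained by replacing each factor $\R$ with $[0,1]$, and let $D_Y^f=D_{Y\setminus Y_\infty}$. The complex of \cite[Section 4.3]{Soergel} has one block $C_Y$ for each coset $gD_Y^f$, with $Y$ spherical. For $X\subsetneq Y$ and
\[
h=k\prod_{v\in\omega}x_v,\qquad k\in D_Y^f,\quad \omega\subset Y_\infty\setminus X,
\]
the block of $ghD_X^f$ is attached to the block of $gD_Y^f$ by $p\mapsto hp$. Sending the block of $gD^f_Y$ to $gC_Y\subset\Sigma$ respects these identifications and is an isometry on each cell.

To see that this map is bijective, let $C_X^\circ$ be the set of points of type $X$ in $C_X$. A point of type $X\subsetneq Y$ in $C_Y$ lies in $hC_X^\circ$ for some $h$ as above. Hence every point of Soergel's complex has a representative in some $D\times_{D_X^f}C_X^\circ$. This set maps bijectively onto the points of type $X$ in $\Sigma$, because the translates of $C_X^\circ$ under $\Z^{X_\infty}$ partition the points of type $X$ in $E_X$. So the two complexes are equivariantly isometric.
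\end{Remark}

\subsection{The complex $\Sigma$ is CAT(0)}\label{sec:proof}

For the next three lemmas, fix a vertex $v$ all of whose edges are labeled $2$. We allow any value of $f(v)$, including $2$. Let $L$ be the set of neighbors of $v$, and put
\[
A=V\setminus\{v\},\qquad S=L\cup\{v\}.
\]
The presentation of $D$ and Corollary \ref{cor:inject} give $D_S=D_L\times\langle x_v\rangle$ and $D=D_A*_{D_L}D_S$. Let $\Theta$ be the tree of this splitting (Fact \ref{fact:tree}). We call the subcomplexes $g\Sigma_A$ and $g\Sigma_S$ the \emph{pieces} of $\Sigma$. They are indexed by the vertices of $\Theta$.

\begin{Lemma}\label{lem:split}
\begin{enumerate}
\item We have $\Sigma_S=\Sigma_L\times T_v$, with $\Sigma_L$ included as $\Sigma_L\times\{o_v\}$ and with $x_v$ acting only on the second factor.
\item The pieces cover $\Sigma$. Two distinct pieces meet only if they are the ends $g\Sigma_A$, $g\Sigma_S$ of an edge of $\Theta$, and then their intersection is $g\Sigma_L$.
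\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The spherical subsets of $S$ are the sets $Y$ and $Y\cup\{v\}$, for $Y\subset L$ spherical, and $E_{Y\cup\{v\}}=E_Y\times T_v$. So $\Sigma_S$ is glued from the spaces $(D_L\times_{D_Y}E_Y)\times T_v$.

(2) Every spherical set lies in $A$ or in $S$, so the pieces cover. By Lemma \ref{lem:standard}, distinct translates of $\Sigma_A$ are disjoint, and likewise for $\Sigma_S$. A point common to one piece of each kind has type contained in $A\cap S=L$, so it lies in some $g\Sigma_L$. The two pieces must then be $g\Sigma_A$ and $g\Sigma_S$, and $gD_L$ is the unique edge of $\Theta$ between them.
\end{proof}

\begin{Lemma}[Reflection]\label{lem:reflect}
If $f(v)=2$ and $\Sigma$ is CAT(0), then the inclusion $\Sigma_L\to\Sigma_A$ is an isometric embedding.
\end{Lemma}

\begin{proof}
Here $\Sigma_S=\Sigma_L\times[-1,1]$, and $x_v$ flips the interval. Let $F=\Sigma_L\times\{0\}$. By Lemma \ref{lem:split}, a path starting in $F$ can leave $\Sigma_S$ only after reaching $\Sigma_L\times\{\pm1\}$. This has two consequences.

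First, $F$ is convex in $\Sigma$. Indeed, a geodesic between two points of $F$ is fixed pointwise by $x_v$. It therefore avoids $\Sigma_S\setminus F$, so it cannot leave $\Sigma_S$, and it stays in $F$. Second, every point at distance at most $1$ from $F$ lies in $\Sigma_S$, since it takes length at least $1$ to reach $\Sigma_L\times\{\pm1\}$.

Now take $p,q\in\Sigma_L$, and let $\gamma$ be the geodesic of $\Sigma$ from $p=(p,1)$ to $q=(q,1)$. By Fact \ref{fact:basic}, $\gamma$ stays within distance $1$ of the geodesic from $(p,0)$ to $(q,0)$, which lies in $F$. So $\gamma$ lies in $\Sigma_L\times[-1,1]$. Projecting it to $\Sigma_L$ gives the first of the inequalities
\[
d_{\Sigma_L}(p,q)\leq d_\Sigma(p,q)\leq d_{\Sigma_A}(p,q)\leq d_{\Sigma_L}(p,q).
\]
The other two hold because $\Sigma_L\subset\Sigma_A\subset\Sigma$.
\end{proof}

\begin{Lemma}[Gluing]\label{lem:glue}
If $\Sigma_A$ is CAT(0) and $\Sigma_L\to\Sigma_A$ is an isometric embedding, then $\Sigma$ is CAT(0), whatever the value of $f(v)$.
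\end{Lemma}

\begin{proof}
The space $\Sigma_L$ is complete and convex in $\Sigma_A$. So it is CAT(0), and so is $\Sigma_S=\Sigma_L\times T_v$, in which $\Sigma_L$ is also convex.

List the countably many vertices of $\Theta$ so that each one after the first is adjacent to exactly one earlier vertex. Let $Z_n$ be the union of the first $n$ pieces, with its own path metric. By Lemma \ref{lem:split}, the next piece meets $Z_n$ in a single copy of $\Sigma_L$, which is convex in both pieces containing it. Fact \ref{fact:glue} now shows, by induction, that each $Z_n$ is CAT(0), contains its pieces isometrically, and embeds isometrically in $Z_{n+1}$.

Every piecewise linear path of $\Sigma$ lies in some $Z_n$. Thus $\Sigma$ is an increasing union of isometrically embedded CAT(0) spaces, and so it is CAT(0).
\end{proof}

\begin{Theorem}\label{thm:cat}
For every Dyer graph $\Gamma$, the complex $\Sigma(\Gamma)$ is CAT(0).
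\end{Theorem}

\begin{proof}
We use induction on $|V\setminus V_2|$. If $V=V_2$, this is Fact \ref{fact:moussong}. Otherwise choose $v\notin V_2$. All edges at $v$ are labeled $2$. Let $\Gamma'$ be the Dyer graph obtained from $\Gamma$ by changing $f(v)$ to $2$. The graphs $\Gamma$ and $\Gamma'$ have the same subgraphs $\Gamma_L\subset\Gamma_A$, and hence the same complexes $\Sigma_L\subset\Sigma_A$.

By induction, $\Sigma(\Gamma')$ and $\Sigma_A$ are CAT(0). Lemma \ref{lem:reflect}, applied to $\Gamma'$, shows that $\Sigma_L\to\Sigma_A$ is an isometric embedding. Lemma \ref{lem:glue}, applied to $\Gamma$, shows that $\Sigma(\Gamma)$ is CAT(0).
\end{proof}

\begin{Corollary}
The group $D$ acts properly and cocompactly on the CAT(0) space $\Sigma$. For every $U\subset V$, the subcomplex $\Sigma_U$ is convex.
\end{Corollary}

\begin{proof}
There are finitely many orbits of cells. The stabilizer of a point of type $X$ is conjugate to the stabilizer in $D_X$ of a point of $E_X$, so it is finite. This gives the first claim. For the second, add to $\Gamma$ a vertex $v$ with $f(v)=2$, joined to the vertices of $U$ by edges labeled $2$. Apply Theorem \ref{thm:cat} and Lemma \ref{lem:reflect} to the new graph, for which $A=V$ and $L=U$.
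\end{proof}

\begin{thebibliography}{Mou88}

\bibitem[BH99]{BH} M.~R. Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[Dav98]{DavisBuildings} M.~W. Davis. Buildings are CAT(0). In \emph{Geometry and cohomology in group theory (Durham, 1994)}, London Math. Soc. Lecture Note Ser. 252, 108--123, Cambridge Univ. Press, 1998.

\bibitem[Dav08]{Davis} M.~W. Davis. \emph{The geometry and topology of Coxeter groups}. Princeton Univ. Press, 2008.

\bibitem[Dav09]{DavisCovering} M.~W. Davis. Examples of buildings constructed via covering spaces. \emph{Groups Geom. Dyn.} 3 (2009), 279--298.

\bibitem[DJ00]{DavJan} M.~W. Davis and T.~Januszkiewicz. Right-angled Artin groups are commensurable with right-angled Coxeter groups. \emph{J. Pure Appl. Algebra} 153 (2000), 229--235.

\bibitem[Dye90]{Dyer} M.~Dyer. Reflection subgroups of Coxeter systems. \emph{J. Algebra} 135 (1990), 57--73.

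\bibitem[Gen22]{Genevois} A.~Genevois. Rotation groups, mediangle graphs, and periagroups: a unified point of view on Coxeter groups and graph products of groups. arXiv:2212.06421.

\bibitem[Gre90]{Green} E.~R. Green. \emph{Graph products of groups}. PhD thesis, University of Leeds, 1990.

\bibitem[Mou88]{Moussong} G.~Moussong. \emph{Hyperbolic Coxeter groups}. PhD thesis, Ohio State University, 1988.

\bibitem[PV23]{ParVar} L.~Paris and O.~Varghese. The growth series of Dyer groups. arXiv:2305.09796.

\bibitem[Ser80]{Serre} J.-P. Serre. \emph{Trees}. Springer, 1980.

\bibitem[Soe24]{Soergel} M.~Soergel. A generalization of the Davis--Moussong complex for Dyer groups. \emph{J. Comb. Algebra} 8 (2024), 209--249. Section numbers refer to arXiv:2212.03017.

\end{thebibliography}

\end{document}
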